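\documentclass[a4paper,11pt,reqno]{article}
\usepackage[T1]{fontenc}
\usepackage{indentfirst}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{thm}[prop]{Theorem}
\newtheorem{defn}[prop]{Definition}
\theoremstyle{definition}
\newtheorem{ex}[prop]{Example}
\newtheorem{rmk}[prop]{Remark}

\newcommand{\kk}{\Bbbk}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\ab}{\mathrm{ab}}
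\newcommand{\sss}{\mathrm{ss}}
\newcommand{\thalf}{\tfrac12}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Car}{Car}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\coker}{coker}

\begin{document}

\title{Strictification of Weak Lie 2-Bialgebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We classify weak Lie 2-bialgebras up to equivalence by a matched pair of Lie algebras and a relative cohomology class of degree four. We prove that a weak Lie 2-bialgebra is equivalent to a finite dimensional crossed module of Lie bialgebras if and only if three explicit obstructions vanish. The third obstruction is a period, and it can be nonzero even when all the Lie algebras involved are solvable. A strict model of at most countable dimension always exists.
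\end{abstract}

\tableofcontents

\section{Introduction}

The aim of this paper is to determine which weak Lie 2-bialgebras come from crossed modules. Chen, Sti\'enon and Xu \cite{CSX} defined weak Lie 2-bialgebras as solutions of the equation $\{\varepsilon,\varepsilon\}=0$ for a shifted big bracket. Their main theorem identifies the strict solutions, those without homotopy terms, with Lie bialgebra crossed modules. These are the objects that integrate to Poisson 2-groups \cite{CSX2}. Bai, Sheng and Zhu \cite{BSZ} allow one more homotopy term, and we work in their generality. Lang, Qiao and Yin \cite{LQY} later described crossed modules of Lie bialgebras, and of Lie bialgebroids, as co-quadratic Manin triples. These results on crossed modules concern strict objects only.

For Lie 2-algebras the relation between weak and strict objects is classical. A weak Lie 2-algebra is determined up to equivalence by a Lie algebra $\fa$, a module $P$ and a class in $H^3(\fa,P)$ \cite{BC}. By the work of Hochschild \cite{H54}, the class comes from a finite dimensional crossed module exactly when it vanishes on a Levi subalgebra of $\fa$. One might expect that a weak Lie 2-bialgebra can be made strict as soon as its Lie 2-algebra and its Lie 2-coalgebra can. This turns out to be false.

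We first show that weak Lie 2-bialgebras are classified by a matched pair $\fl=\fa\bowtie\fb$ and a class $\varkappa\in H^4(\fl;\fa,\fb)$ (Theorem \ref{thm:class}). Our main theorem (Theorem \ref{thm:main}) then extends the correspondence of \cite{CSX} as far as it can go. \emph{A weak Lie 2-bialgebra is equivalent to a finite dimensional Lie bialgebra crossed module if and only if three obstructions $o_1(\varkappa)$, $o_2(\varkappa)$, $o_3(\varkappa)$ vanish.} The first two come from the Levi factors of $\fl$, $\fa$ and $\fb$. The third is an alternating 3-form on a space of dimension $r$. Here $r$ is the number of irreducible components of the hypersurface of all $g$, in an algebraic hull of $\fl$, for which $\Ad_g\fa$ is not transverse to $\fb$. Examples show that none of the three can be omitted. All of them disappear if countable dimension is allowed (Theorem \ref{thm:countable}).

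Several ingredients are borrowed. The cohomology $H^\bullet(\fl;\fa,\fb)$ and its long exact sequence are the Lie algebra version, due to Masuoka \cite{Mas}, of a construction of G.~I.~Kac. The 4-cocycle of a skeletal Lie 2-algebra with an invariant pairing appears in \cite{SZ}. Our formula for $\varkappa$ involves the first Pontryagin form of a quadratic extension, familiar from the theory of Courant algebroids \cite{Br}. The ideas of killing a class by a finite dimensional extension and of comparing with the cohomology of an algebraic group are Hochschild's \cite{H54,H61}. The new difficulty is that our extensions must keep two subalgebras transverse. This is the source of $o_2$ and $o_3$.

\medskip
\textsc{Notations:} The ground field $\kk$ has characteristic zero. Outside Theorem \ref{thm:countable}, Lie algebras and weak Lie 2-bialgebras are finite dimensional. For a Lie algebra $\fm$, we write $\fm^{\ab}=\fm/[\fm,\fm]$, and $\fm_{\sss}$ for the quotient by the radical. Cohomology has coefficients in $\kk$ unless a module is indicated. For a linear algebraic group $M$, we write $\cO(M)$ for the regular functions, $X(M)$ for the character group, and $H^\bullet(M)$ for the cohomology of regular cochains. Repeated indices are summed.

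\section{Weak Lie 2-bialgebras}

\subsection{The big bracket and equivalences}

Let $\theta$ and $\fg$ be vector spaces. Put $\fh=\theta^*$ and $\fd=\fg\oplus\fh$, so that $\fd^*=\fg^*\oplus\theta$. The graded algebra of \cite{CSX} is $\cS=S^\bullet\fd\otimes\wedge^\bullet\fd^*$, with $\fd$ in degree $-2$ and $\fd^*$ in degree $-1$. The big bracket is the Poisson bracket of degree $3$ on $\cS$ such that $\{\fd,\fd\}=\{\fd^*,\fd^*\}=0$ and $\{p,\xi\}=\xi(p)$ for $p\in\fd$, $\xi\in\fd^*$. If $(p_i)$ is a basis of $\fd$ and $\iota_i$ is the contraction with $p_i$, then
\[ \{s,\omega\}=\frac{\partial s}{\partial p_i}\,\iota_i\omega,\qquad s\in\cS,\ \omega\in\wedge^\bullet\fd^*. \]
We call the elements of $\fg^*\oplus\theta^*$ inputs and those of $\fg\oplus\theta$ outputs. Let $\cS_+$ be spanned by the monomials with at least one input and at least one output.

\begin{defn}[\cite{CSX,BSZ}]
A weak Lie 2-bialgebra structure on $(\theta,\fg)$ is an element $\varepsilon\in\cS_+$ of degree $-4$ such that $\{\varepsilon,\varepsilon\}=0$.
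\end{defn}

We decompose $\varepsilon=t+\mu+\Omega$ by polynomial degree in $\fd$.
\begin{itemize}
\item[1)] The term $t=\thalf t^{ij}p_ip_j$ lies in $\fg\cdot\fh$. The map $t^\sharp=\{t,\cdot\}:\fd^*\to\fd$ is the sum of a map $\phi:\theta\to\fg$ and its transpose $\phi^*:\fg^*\to\fh$.
\item[2)] The term $\mu\in\wedge^2\fd^*\otimes\fd$ defines a skew-symmetric bracket $[x,y]=-\mu(x,y)$ on $\fd$, under which $\fg$ and $\fh$ are closed. On $\wedge^\bullet\fd^*$, the operator $d=\{\mu,\cdot\}$ is given by the Chevalley--Eilenberg formula.
\item[3)] The term $\Omega\in\wedge^4\fd^*$ restricts to zero on $\fg$ and on $\fh$.
\end{itemize}
Equivalently, $\varepsilon$ is a collection of linear maps
\begin{equation}\label{eq:maps}
\begin{gathered}
\phi:\theta\to\fg,\qquad \wedge^2\fg\to\fg,\qquad \fg\otimes\theta\to\theta,\qquad \theta\to\wedge^2\theta,\qquad \fg\to\fg\otimes\theta,\\
\Omega_{j}:\wedge^j\fg\to\wedge^{4-j}\theta\qquad(j=1,2,3).
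\end{gathered}
\end{equation}
The definition in \cite{CSX} is the case $\Omega_2=0$. The equation $\{\varepsilon,\varepsilon\}=0$ splits into
\begin{equation}\label{eq:master}
\{t,\mu\}=0,\qquad \thalf\{\mu,\mu\}+\{t,\Omega\}=0,\qquad d\Omega=0.
\end{equation}
The image $I=\phi(\theta)\oplus\phi^*(\fg^*)$ of $t^\sharp$ carries the nondegenerate symmetric form $\langle t^\sharp\xi,v\rangle=\xi(v)$, for which both summands are isotropic. The first equation in \eqref{eq:master} says that $t$ is invariant. Equivalently, $I$ is an ideal and $\langle\cdot,\cdot\rangle$ is $\fd$-invariant.

We call $\varepsilon$ \emph{strict} if $\Omega=0$. A strict structure is thus a Lie algebra $\fd$ with complementary subalgebras $\fg,\fh$ and an invariant element $t\in\fg\cdot\fh$ (compare \cite{LQY}). By the main theorem of \cite{CSX}, it is the same thing as a Lie bialgebra crossed module.

Let $\tau\in\wedge^3\fd^*$ restrict to zero on $\fg$ and on $\fh$. The exponential of $\{\cdot,\tau\}$ is the substitution $p_i\mapsto p_i+\iota_i\tau$. It preserves the big bracket, the ideal generated by the inputs, and the ideal generated by the outputs. Hence it sends $\varepsilon$ to a weak Lie 2-bialgebra $\varepsilon^\tau$, the \emph{twist} of $\varepsilon$ by $\tau$. The twist has the same $t$, and
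\begin{equation}\label{eq:twist}
[x,y]^\tau=[x,y]-t^\sharp\bigl(\tau(x,y,\cdot)\bigr),\qquad
\Omega^\tau=\Omega+d\tau+\thalf t^{ij}\,\iota_i\tau\wedge\iota_j\tau .
\end{equation}

\begin{defn}
A quasi-isomorphism of weak Lie 2-bialgebras is a pair of linear maps $\Phi_0:\fg\to\fg'$ and $\Phi_1:\theta\to\theta'$ that commutes with all the maps \eqref{eq:maps} and induces isomorphisms on $\ker\phi$ and $\coker\phi$. Equivalence of weak Lie 2-bialgebras is the equivalence relation generated by twists and quasi-isomorphisms.
\end{defn}

If the cobrackets are forgotten, these two moves generate the usual equivalence of 2-term $L_\infty$-algebras.

\subsection{The characteristic class}

By a \emph{matched pair} $(\fl;\fa,\fb)$ we mean a Lie algebra $\fl$ with two complementary subalgebras $\fa$ and $\fb$. The Chevalley--Eilenberg cochains of $\fl$ that restrict to zero on $\fa$ and on $\fb$ form a complex $C^\bullet(\fl;\fa,\fb)$. Its cohomology fits into the exact sequence
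\begin{equation}\label{eq:kac}
H^3(\fl)\to H^3(\fa)\oplus H^3(\fb)\xrightarrow{\ \partial\ }H^4(\fl;\fa,\fb)\to H^4(\fl)\to H^4(\fa)\oplus H^4(\fb).
\end{equation}

Given a weak Lie 2-bialgebra, put $\fl=\fd/I=\fa\oplus\fb$, where $\fa=\coker\phi$ and $\fb=(\ker\phi)^*$. The bracket of $\fd$ descends to $\fl$, and by \eqref{eq:twist} the result is unchanged by twists. A \emph{splitting} is a linear section $\sigma:\fl\to\fd$ with $\sigma(\fa)\subset\fg$ and $\sigma(\fb)\subset\fh$. It identifies $\fd$ with $\fl\oplus I$, and hence $\cS$ with the corresponding tensor product $\cS_\fl\otimes\cS_I$.

\begin{lem}\label{lem:normal}
For every splitting there is a twist such that $\varepsilon^\tau=t+\mu_0+\Omega_0$ with $\mu_0,\Omega_0\in\cS_\fl$. Moreover, $(\fl;\fa,\fb)$ is a matched pair and $\Omega_0$ is a cocycle in $C^4(\fl;\fa,\fb)$.
\end{lem}

\begin{proof}
The derivation $\{t,\cdot\}$ kills $\cS_\fl$ and $I$, and maps $I^*$ isomorphically onto $I$. It is therefore a Koszul differential with cohomology $\cS_\fl$. It preserves the number of inputs and the number of outputs. Since $\{t,\mu\}=0$, we can write $\mu=\mu_0-\{t,\tau\}$ with $\mu_0\in\cS_\fl$ and $\tau\in\wedge^3\fd^*\cap\cS_+$. Then $\varepsilon^\tau=t+\mu_0+\Omega_0$ for some $\Omega_0\in\wedge^4\fd^*$.

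In the equation $\thalf\{\mu_0,\mu_0\}+\{t,\Omega_0\}=0$, the first term lies in $\cS_\fl$ and the second in $I\cdot\cS$. Hence both vanish. This gives the Jacobi identity in $\fl$ and shows that $\Omega_0\in\wedge^4\fl^*$. The last equation of \eqref{eq:master} gives $d\Omega_0=0$.
\end{proof}

The curvature of a splitting is the $I$-valued 2-form $F(x,y)=[\sigma x,\sigma y]-\sigma[x,y]$ on $\fl$. We set
\begin{equation}\label{eq:class}
\Omega_\sigma=\sigma^*\Omega-\thalf\langle F\wedge F\rangle\ \in C^4(\fl;\fa,\fb).
\end{equation}

\begin{prop}\label{prop:class}
The form $\Omega_\sigma$ is closed, and its class $\varkappa\in H^4(\fl;\fa,\fb)$ does not depend on $\sigma$. Equivalent weak Lie 2-bialgebras have isomorphic data $(\fl;\fa,\fb;\varkappa)$.
\end{prop}

\begin{proof}
Consider first a twist. Write $F=F^ip_i$ and $\rho_i=\sigma^*\iota_i\tau$. The curvature for $\varepsilon^\tau$ is $F^\tau=F-t^{ij}\rho_i\,p_j$. We have
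\[ \langle F^\tau\wedge F^\tau\rangle=\langle F\wedge F\rangle-2F^i\wedge\rho_i+t^{ij}\rho_i\wedge\rho_j,\qquad
\sigma^*d\tau=d\sigma^*\tau-F^i\wedge\rho_i. \]
By \eqref{eq:twist}, the twist therefore adds $d\sigma^*\tau$ to $\Omega_\sigma$.

To prove the first assertion we may now assume that $\varepsilon=t+\mu_0+\Omega_0$ as in Lemma \ref{lem:normal}. Then $\Omega_\sigma=\Omega_0$ is closed. Another splitting $\sigma+\lambda$, with $\lambda:\fl\to I$, has curvature $d\lambda$. Thus $\Omega_{\sigma+\lambda}=\Omega_0-\thalf d\langle\lambda\wedge d\lambda\rangle$. The form $\langle\lambda\wedge d\lambda\rangle$ vanishes on $\fa$ and on $\fb$, because $I\cap\fg$ and $I\cap\fh$ are isotropic.

Finally, let $(\Phi_0,\Phi_1)$ be a quasi-isomorphism. Put $\fd''=\fg\oplus\fh'$, and extend the brackets of $\fg$ and $\fh'$ to $\fd''$ by
\[ [x,y']=[x,\Phi_1^*y']_{\fg}+[\Phi_0x,y']_{\fh'},\qquad x\in\fg,\ y'\in\fh', \]
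where the subscripts denote components. Compatibility with \eqref{eq:maps} implies that $q=(1,\Phi_1^*):\fd''\to\fd$ and $q'=(\Phi_0,1):\fd''\to\fd'$ preserve brackets and that $q^*\Omega=q'^*\Omega'$. The induced maps from $\fd''$ to $\fl$ and to $\fl'$ are onto and have the same kernel $\phi(\theta)\oplus\phi'^*(\fg'^*)$. This identifies the two matched pairs.

Choose a splitting $\sigma'':\fl\to\fd''$. Its curvature is $\phi\eta+\phi'^*\eta'$, for 2-forms $\eta$ and $\eta'$ with values in $\theta$ and $\fg'^*$. The splittings $q\sigma''$ and $q'\sigma''$ have curvatures $\phi\eta+\phi^*\Phi_0^*\eta'$ and $\Phi_0\phi\eta+\phi'^*\eta'$. In both cases $\thalf\langle F\wedge F\rangle$ is the natural pairing of $\eta'$ with $\Phi_0\phi\eta$. Hence the two cocycles \eqref{eq:class} coincide.
\end{proof}

We call $\varkappa$ the \emph{characteristic class} of $\varepsilon$.

\begin{thm}\label{thm:class}
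The assignment $\varepsilon\mapsto(\fl;\fa,\fb;\varkappa)$ is a bijection from equivalence classes of weak Lie 2-bialgebras to isomorphism classes of matched pairs equipped with a class in $H^4(\fl;\fa,\fb)$.
\end{thm}

\begin{proof}
By \eqref{eq:master}, a weak Lie 2-bialgebra with $t=0$ is a matched pair with a cocycle $\Omega\in C^4(\fl;\fa,\fb)$, and its class is $[\Omega]$. This gives surjectivity. By Lemma \ref{lem:normal}, every $\varepsilon$ is equivalent to one with $t=0$, since the inclusion of the summand $\mu_0+\Omega_0$ in $t+\mu_0+\Omega_0$ is a quasi-isomorphism. When $t=0$, twists change $\Omega$ by arbitrary coboundaries. This gives injectivity.
\end{proof}

\section{Strictification}

\subsection{Covers of matched pairs}

A \emph{cover} of $(\fl;\fa,\fb)$ is a matched pair $(\fl';\fa',\fb')$ with a surjective homomorphism $\pi:\fl'\to\fl$ such that $\pi(\fa')\subset\fa$ and $\pi(\fb')\subset\fb$. Its kernel is $K=K_\fa\oplus K_\fb$, where $K_\fa=K\cap\fa'$ and $K_\fb=K\cap\fb'$. Composites and fiber products of covers are covers.

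\begin{prop}\label{prop:cover}
A weak Lie 2-bialgebra is equivalent to a strict one if and only if $\pi^*\varkappa=0$ in $H^4(\fl';\fa',\fb')$ for some cover $\pi$.
\end{prop}

\begin{proof}
If $\varepsilon$ is strict, then $\pi:(\fd;\fg,\fh)\to(\fl;\fa,\fb)$ is a cover. Consider the matched pair $\fd\times_\fl\fd$, with the tensor $t$ placed in the ideal $I\times0$. This is a strict Lie 2-bialgebra. Its quotient by $I\times 0$ is identified with $\fd$ by the second projection. The splitting $x\mapsto(\sigma\pi x,x)$ gives the cocycle $\pi^*\Omega_\sigma$, and the diagonal splitting gives $0$. Hence $\pi^*\varkappa=0$ by Proposition \ref{prop:class}.

Conversely, let $\varkappa=[\Omega]$ and $\pi^*\Omega=d\tau$ with $\tau\in C^3(\fl';\fa',\fb')$. Let $\fl'$ act on $K$ by the adjoint action, and put
\[ \fd=\fl'\ltimes K^*,\qquad \fg=\fa'\ltimes K_\fa^\perp,\qquad \fh=\fb'\ltimes K_\fb^\perp, \]
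where the annihilators are taken in $K^*$. Let $t=k_ik^i$ for dual bases $(k_i)$ of $K$ and $(k^i)$ of $K^*$. A basis adapted to $K=K_\fa\oplus K_\fb$ shows that $t\in\fg\cdot\fh$. The subspace $I=K\oplus K^*$ is an ideal, and its form is the natural pairing. This form is invariant under $\fl'$. It is also invariant under $\eta\in K^*$, since $\langle[\eta,k],k'\rangle=\eta([k,k'])$ is skew-symmetric in $k,k'\in K$.

Pull $\Omega$ and $\tau$ back to $\fd$. Then $t+\mu+\Omega$ satisfies \eqref{eq:master}. Its class is $\varkappa$, because a splitting with values in $\fl'$ has curvature in the isotropic subspace $K$. Contraction with $K^*$ kills $\tau$, so the quadratic term in \eqref{eq:twist} vanishes. The twist by $-\tau$ is therefore strict, and Theorem \ref{thm:class} completes the proof.
\end{proof}

\subsection{The three obstructions}

In this subsection $\kk$ is algebraically closed. Over other fields, the obstructions are defined after extending scalars to the algebraic closure.

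For a Lie algebra $\fm$, let $\Car(\fm)\subset\wedge^3\fm^*$ be the space of pullbacks of invariant 3-forms on $\fm_{\sss}$. It is isomorphic to $H^3(\fm_{\sss})$ and is spanned by the Cartan cocycles $\tr([x,y]z)$ of representations. In any representation, such a trace vanishes when $z$ lies in the radical. Hence pullback along any homomorphism $\fm'\to\fm$ sends $\Car(\fm)$ to $\Car(\fm')$.

A \emph{hull} of $\fm$ is a connected linear algebraic group $M$ with an embedding $\fm\subset\Lie M$ such that
\begin{itemize}
\item[1)] $\fm$ is not contained in the Lie algebra of a proper closed subgroup;
\item[2)] the projection $\fm\to\fm^{\ab}$ is induced by a homomorphism from $M$ to the vector group $\fm^{\ab}$.
\end{itemize}
To obtain one, take a faithful representation $V$ and the smallest closed subgroup of $GL(V)\times\fm^{\ab}$ whose Lie algebra contains $\fm$. By adding factors to this product, we see that any homomorphism $\fm'\to\fm$ extends, uniquely, to a homomorphism $M'\to M$ from a suitable hull $M'$. In the same way, any two hulls of $\fm$ are quotients of a third.

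We have $[\Lie M,\Lie M]=[\fm,\fm]$ by \cite[\S7]{Bo}. Thus $\Ad(M)$ preserves $\fm$ and acts trivially on $\Lie M/\fm$. Conditions 1) and 2) give $M/[M,M]=T\times\fm^{\ab}$ with $T$ a torus. The image of $\fm$ in $\Lie T\oplus\fm^{\ab}$ is a graph over the second summand.

\begin{lem}\label{lem:vanest}
For every hull $M$, the van Est map $H^\bullet(M)\to H^\bullet(\fm)$, given by differentiating cochains, is injective. Moreover,
\[ H^3(\fm)=H^3(M)\oplus\Car(\fm),\qquad H^4(\fm)=H^4(M)\oplus\bigl(\Car(\fm)\otimes H^1(\fm)\bigr). \]
\end{lem}

\begin{proof}
Let $R\subset M$ be a reductive complement to the unipotent radical. By Hochschild's theorem (\cite{H61}; see also \cite[Theorem 2.2]{KN}), differentiation identifies $H^\bullet(M)$ with the relative cohomology $H^\bullet(\Lie M,\Lie R)$. The derived algebra $\fs$ of $\Lie R$ is a Levi subalgebra of $\fm$. By the Hochschild--Serre theorem \cite{HS}, the product
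\[ H^\bullet(\fm_{\sss})\otimes H^\bullet(\fm,\fs)\longrightarrow H^\bullet(\fm) \]
is an isomorphism, where $H^\bullet(\fm,\fs)$ again denotes relative cohomology.

The image of $R$ in $M/[M,M]$ is $T$. It follows that $\Lie M=\fm+\Lie R$ and $\fm\cap\Lie R=[\fm,\fm]\cap\Lie R=\fs$. Restriction therefore identifies $C^\bullet(\Lie M,\Lie R)$ with $C^\bullet(\fm,\fs)^R$. By 1), the group $M$ acts trivially on $H^\bullet(\fm)$, because $\fm$ does. As $R$ is reductive, we obtain $H^\bullet(M)\cong H^\bullet(\fm,\fs)^R=H^\bullet(\fm,\fs)$. It remains to recall that $H^i(\fm_{\sss})=0$ for $i=1,2,4$.
\end{proof}

A hull of a matched pair is a diagram $A\to L\leftarrow B$ of hulls extending the inclusions $\fa\to\fl\leftarrow\fb$. The two group homomorphisms need not be injective. Put
\[ \Gamma=A\times_LB,\qquad \Lambda=\text{the image of $\Gamma$ in }\fa^{\ab}\oplus\fb^{\ab}. \]
As a closed subgroup of a vector group, $\Lambda$ is a linear subspace. Let $\mathrm{pr}:\fl\to\fa$ be the projection along $\fb$, and define
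\[ f(g)=\det(\mathrm{pr}\circ\Ad_g|_\fa),\qquad U=\{g\in L\mid f(g)\neq0\}. \]
Then $f(1)=1$, and there are characters $\chi_A$, $\chi_B$ such that
\begin{equation}\label{eq:f}
f(\beta g\alpha)=\chi_B(\beta)f(g)\chi_A(\alpha),\qquad \alpha\in A,\ \beta\in B.
\end{equation}
Let $r$ be the number of irreducible components of $L\setminus U$.

\begin{lem}\label{lem:gamma}
\begin{itemize}
\item[1)] The map $(\alpha,\beta)\mapsto\beta^{-1}\alpha$ induces an isomorphism $\Gamma\backslash(A\times B)\cong U$.
\item[2)] The identity component of $\Gamma$ is the product of a torus $\Gamma_s$ and a vector group $\Gamma_u$. The map $\Gamma_u\to\Lambda$ is an isomorphism, $\dim\Lambda=r$, and $H^\bullet(\Gamma)=\wedge^\bullet\Lambda^*$.
\item[3)] For every cover, with a hull mapping to the given one, the map $\Lambda'\to\Lambda$ is onto. In particular, $\Lambda$ does not depend on the hull.
\end{itemize}
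\end{lem}

\begin{proof}
Let $M$ be a hull of $\fm$. For $\chi\in X(M)$, let $\bar\chi$ be the linear form on $\fm^{\ab}$ induced by $d\chi|_\fm$. For $\xi\in\Lie M$, let $\bar\xi$ be its image in $\fm^{\ab}$. The description of $M/[M,M]$ shows that
\[ \nu(\xi)(\chi)=d\chi(\xi)-\bar\chi(\bar\xi) \]
defines a natural isomorphism $\nu:\Lie M/\fm\to\Hom(X(M),\kk)$.

Consider the difference map $\Lie A\oplus\Lie B\to\Lie L$, whose kernel is $\Lie\Gamma$. It restricts to a bijection $\fa\oplus\fb\to\fl$. On the quotients it is dual to the injection $X(L)\to X(A\times B)$, $\chi\mapsto(\chi|_A,\chi^{-1}|_B)$. Hence the difference map is onto, and $\nu$ induces an isomorphism
\begin{equation}\label{eq:liegamma}
\Lie\Gamma\cong\Hom\bigl(X(A\times B)/X(L),\kk\bigr).
\end{equation}

1) Let $g\in U$. The tangent space to the double coset $BgA$, translated to $\Lie L$, contains $\fb+\Ad_g\fa=\fl$. It maps onto $\Lie L/\fl$, because $\Ad_g$ is trivial on this quotient. So every double coset in $U$ is open. Since $L$ is irreducible, $U$ is a single double coset. The stabilizer of $1$ is $\Gamma$.

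2) The derived algebra of $\Lie\Gamma$ lies in $(\fa\oplus\fb)\cap\Lie\Gamma=0$. The identity component of $\Gamma$ is thus commutative, of the form $\Gamma_s\times\Gamma_u$. Its factor $\Gamma_u$ maps onto $\Lambda$.

Let $Y\subset X(A\times B)$ consist of the characters that are trivial on $\Gamma$. Recall that on a connected linear algebraic group the invertible functions are the multiples of characters, and that the Picard group is finite \cite{FI}. By 1), $Y$ is the group of invertible functions on $U$ with value $1$ at the identity. Taking divisors in $L$, we see that $Y/X(L)$ is free of rank $r$.

By \eqref{eq:liegamma}, restriction gives a surjection
\[ \Lie\Gamma\to\Hom(Y/X(L),\kk),\qquad \xi\mapsto\bigl(\chi\mapsto-\bar\chi(\bar\xi)\bigr). \]
It factors through $\Lambda$, so its kernel contains $\Lie\Gamma_s$. The dimension of the kernel is the rank of $X(A\times B)/Y$. This group embeds in $X(\Gamma)$, whose rank is at most $\dim\Gamma_s$. The kernel is therefore $\Lie\Gamma_s$, and both maps
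\begin{equation}\label{eq:lambda}
\Lie\Gamma_u\to\Lambda\to\Hom(Y/X(L),\kk)
\end{equation}
are isomorphisms. Finally, the kernel of $\Gamma\to\Lambda$ has identity component $\Gamma_s$, so it is linearly reductive. Hence $H^\bullet(\Gamma)=H^\bullet(\Lambda)=\wedge^\bullet\Lambda^*$.

3) Under \eqref{eq:lambda}, the map $\Lambda'\to\Lambda$ is dual to the pullback $Y/X(L)\to Y'/X(L')$. We must show that this pullback is injective. Suppose that an element of $Y$ pulls back to the restriction to $U'$ of a character $\chi'$ of $L'$. By density, the two functions agree on the whole preimage of $U$. Then $\chi'$ is trivial on the kernel of the surjection $L'\to L$, so it comes from $X(L)$. For the last assertion, take the identity as the cover.
\end{proof}

Let $H^4(L;A,B)$ be the relative cohomology of the diagram $A\to L\leftarrow B$, defined by the mapping cone. Its elements are represented by triples $(c,u,v)$ of regular cochains on $L$, $A$, $B$, of degrees $4,3,3$, such that
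\[ \delta c=0,\qquad \delta u=c|_A,\qquad \delta v=c|_B. \]
The \emph{period} of such an element is $[u|_\Gamma-v|_\Gamma]\in H^3(\Gamma)=\wedge^3\Lambda^*$.

The van Est map sends the long exact sequence of this cone to \eqref{eq:kac}. For $\varkappa\in H^4(\fl;\fa,\fb)$, let
\[ o_1(\varkappa)\in\Car(\fl)\otimes H^1(\fl) \]
be the second component of the image of $\varkappa$ in $H^4(\fl)$. By Lemma \ref{lem:vanest}, the first map of \eqref{eq:kac} is the direct sum of $H^3(L)\to H^3(A)\oplus H^3(B)$ and $\Car(\fl)\to\Car(\fa)\oplus\Car(\fb)$. By the same lemma, an element of $H^4(L)$ that vanishes on $\fa$ and $\fb$ vanishes on $A$ and $B$. Comparing the two exact sequences, we find that $H^4(L;A,B)$ embeds in $H^4(\fl;\fa,\fb)$ and that
\begin{equation}\label{eq:decomp}
\ker o_1=H^4(L;A,B)\oplus\cQ,\qquad \cQ=\coker\bigl(\Car(\fl)\to\Car(\fa)\oplus\Car(\fb)\bigr),
\end{equation}
where $\cQ$ is embedded by $\partial$.

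\begin{defn}
Suppose that $o_1(\varkappa)=0$. We let $o_2(\varkappa)\in\cQ$ be the second component of $\varkappa$ in \eqref{eq:decomp}, and $o_3(\varkappa)\in\wedge^3\Lambda^*$ the period of the first component.
\end{defn}

These constructions are natural for maps of hulls. Hence the obstructions do not depend on the hull, and they commute with pullback to covers.

\subsection{Main theorem}

\begin{thm}\label{thm:main}
For a weak Lie 2-bialgebra with characteristic class $\varkappa$, the following conditions are equivalent:
\begin{itemize}
\item[1)] it is equivalent to a finite dimensional Lie bialgebra crossed module;
\item[2)] $o_1(\varkappa)=0$, $o_2(\varkappa)=0$ and $o_3(\varkappa)=0$.
\end{itemize}
Consequently, equivalence classes of Lie bialgebra crossed modules are in bijection with isomorphism classes of data $(\fl;\fa,\fb;\varkappa)$ satisfying 2).
\end{thm}

\begin{rmk}
Condition 2) says that $\varkappa$ integrates to a regular cocycle $(c,u,v)$ whose two trivializations $u$ and $v$ agree on $A\times_LB$ up to a coboundary. Note also that our equivalences between crossed modules may pass through weak objects. We do not claim that they can be realized by quasi-isomorphisms of strict ones.
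\end{rmk}

The proof rests on four lemmas, in which $\kk$ is algebraically closed. The first is used for the necessity of 2), and the other three construct covers.

\begin{lem}\label{lem:levi}
For every cover, the pullback $\cQ\to\cQ'$ is injective.
\end{lem}

\begin{proof}
Let $\omega_\fa\in\Car(\fa)$ and $\omega_\fb\in\Car(\fb)$. Suppose that $\omega'\in\Car(\fl')$ restricts to $\pi^*\omega_\fa$ on $\fa'$ and to $\pi^*\omega_\fb$ on $\fb'$. We have $\fl'_{\sss}\cong\fl_{\sss}\oplus\fn$, where $\fn$ is the image of $K$. Let $\rho:\fl'\to\fn$ be the projection. After subtracting an element of $\Car(\fl)$, we may assume that $\omega'=\rho^*\omega_\fn$. We claim that then $\omega_\fa=\omega_\fb=0$.

The form $\omega'$ restricts to zero on $K_\fb$, so $\omega_\fn$ restricts to zero on $\rho(K_\fb)$. Hence $\omega'$ restricts to zero on
\[ \fa''=\{x\in\fa'\mid\rho(x)\in\rho(K_\fb)\}. \]
Since $\fn=\rho(K_\fa)+\rho(K_\fb)$, we have $\fa'=\fa''+K_\fa$. Thus $\pi(\fa'')=\fa$, and $\omega_\fa=0$. The same argument gives $\omega_\fb=0$.
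\end{proof}

We call a matched pair \emph{saturated} if the maps $\fa^{\ab}\to\fl^{\ab}$ and $\fb^{\ab}\to\fl^{\ab}$ are both injective. The two components of an element of $\Lambda$ always have the same image in $\fl^{\ab}$. For a saturated pair, the resulting map $\Lambda\to\fl^{\ab}$ is therefore injective.

\begin{lem}\label{lem:sat}
Every matched pair has a saturated cover.
\end{lem}

\begin{proof}
Take the direct sum of Lie algebras $\fl'=\fl\oplus\fa^{\ab}\oplus\fb^{\ab}$, with the complementary subalgebras
\[ \fa'=\{(x,\bar x,\eta)\mid x\in\fa,\ \eta\in\fb^{\ab}\},\qquad \fb'=\{(y,\xi,\bar y)\mid y\in\fb,\ \xi\in\fa^{\ab}\}. \]
The projection $\fl'\to\fa^{\ab}\oplus\fb^{\ab}$ induces isomorphisms on $(\fa')^{\ab}$ and on $(\fb')^{\ab}$.
\end{proof}

The next lemma is the key step: it realizes certain extensions of $\fa$ inside covers. For $M=A$, $B$ or $L$, we let $M$ act on $\cO(M)$ by right translations, and we write $\cO(M)^\Gamma$ for the submodule of functions invariant under left translation by $\Gamma$.

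\begin{lem}\label{lem:key}
Let $E\subset\cO(A)^\Gamma$ be a finite dimensional $A$-submodule containing $1$, and let $P$ be a finite dimensional $\fa$-module. Suppose that $\gamma\in H^2(\fa,P)$ has zero image in $H^2(\fa,E\otimes P)$. Then there is a cover such that $\gamma$ pulls back to zero in $H^2(\fa',P)$. The same holds with the roles of $\fa$ and $\fb$ exchanged.
\end{lem}

\begin{proof}
By Lemma \ref{lem:gamma}, each $\varphi\in E$ defines a regular function $\tilde\varphi$ on $U$ by $\tilde\varphi(\beta^{-1}\alpha)=\varphi(\alpha)$. Choose $m$ such that $f^m\tilde\varphi$ is regular on $L$ for all $\varphi\in E$. Let $W\subset\cO(L)$ be the finite dimensional $L$-module generated by these functions. It contains $f^m$. By \eqref{eq:f}, every $w\in W$ satisfies $w(\beta g)=\chi_B(\beta)^mw(g)$. Therefore
\[ W=\kk f^m\oplus W_0,\qquad W_0=\{w\in W\mid w(1)=0\}, \]
and $W_0$ is stable under $\fb$.

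Let the direct sum of Lie algebras $\fl\oplus\fa$ act on $N=W\otimes P$ as follows. The first summand acts on $W$. The second acts on $P$, by the given action minus the character $m\,d\chi_A$. By \eqref{eq:f}, the map
\[ E\otimes P\to N,\qquad \varphi\otimes p\mapsto f^m\tilde\varphi\otimes p, \]
is equivariant for the diagonal embedding of $\fa$ in $\fl\oplus\fa$. Represent $\gamma$ by a cocycle. By hypothesis, there is a linear map $\psi:\fa\to N$ with $d\psi=f^m\otimes\gamma$. Set
\begin{align*}
\fl'&=(\fl\oplus\fa)\ltimes N,\\
\fa'&=\{(x,x,\psi(x)+f^m\otimes p)\mid x\in\fa,\ p\in P\},\\
\fb'&=(\fb\oplus\fa)\ltimes(W_0\otimes P).
\end{align*}
The equation $d\psi=f^m\otimes\gamma$ shows that $\fa'$ is a subalgebra, isomorphic to the extension of $\fa$ by $P$ with cocycle $\gamma$. So $\gamma$ becomes exact on $\fa'$. The decompositions $\fl=\fa\oplus\fb$ and $W=\kk f^m\oplus W_0$ give $\fl'=\fa'\oplus\fb'$. The projection $\fl'\to\fl$ is the required cover. The last assertion follows by symmetry.
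\end{proof}

\begin{lem}\label{lem:efface}
Let $(\fl;\fa,\fb)$ be saturated, and let $(M,\fm)$ be one of $(A,\fa)$, $(B,\fb)$, $(L,\fl)$. Suppose that $u\in H^n(M)$, with $n\geq3$, restricts to zero in $H^n(\Gamma)$. Then there is a cover such that $u$ pulls back to zero in $H^n(\fm')$.
\end{lem}

\begin{proof}
By saturation and Lemma \ref{lem:gamma}, the composite $\Gamma_u\to M\to\fl^{\ab}$ is injective. Hence $\Gamma_u$ is a retract of the group $M$, and $\Gamma_u\backslash M$ is affine. Shapiro's lemma \cite[I.4.6 and I.5.13]{J} gives $H^n(M,\cO(M)^{\Gamma_u})\cong H^n(\Gamma_u)$, and the inclusion of the constants induces the restriction map. So $u$ has zero image in $H^n(M,\cO(M)^{\Gamma_u})$. Averaging over the linearly reductive group $\Gamma/\Gamma_u$, we see that $u$ has zero image in $H^n(M,\cO(M)^\Gamma)$. It then has zero image in $H^n(M,E)$ for some finite dimensional submodule $E\subset\cO(M)^\Gamma$ containing $1$.

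Put $V=E/\kk$. Then $u$ is the image of a class in $H^{n-1}(M,V)$ under the connecting map of $0\to\kk\to E\to V\to0$. Any class of positive degree with coefficients in a finite dimensional $M$-module $V'$ dies in a finite dimensional submodule of the injective module $V'\otimes\cO(M)$. So we can repeat this step, and $u$ is obtained by connecting maps from a class $z\in H^1(M,Z)$ with $Z$ finite dimensional.

We now pass to the cohomology of $\fm$. Connecting maps are cup products with extension classes. Hence $u$ is the contraction of $e\cup y\cup z$, where $e\in H^1(\fm,V^*)$ is the class of the extension $E$ and $y\in H^{n-2}(\fm,V\otimes Z^*)$. Put
\[ P=V^*\otimes Z,\qquad \gamma=e\cup z\in H^2(\fm,P). \]
Up to sign, $u$ is the contraction of $y\cup\gamma$, so it suffices to kill $\gamma$. The pushout of the extension $E$ along $\kk\to E$ splits. Thus $e$ dies in $H^1(\fm,E\otimes V^*)$, and $\gamma$ dies in $H^2(\fm,E\otimes P)$. If $\fm=\fa$ or $\fm=\fb$, Lemma \ref{lem:key} finishes the proof.

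If $\fm=\fl$, we apply Lemma \ref{lem:key} to $\gamma|_\fa$ and to the image of $E$ in $\cO(A)^\Gamma$. This gives a cover $\pi:\fl'\to\fl$ such that $\pi^*\gamma$ vanishes on $\fa'$. Let $\fl''$ be the extension of $\fl'$ by $P$ with class $\pi^*\gamma$. It splits over $\fa'$. Let $\fa''$ be the image of a splitting homomorphism, and let $\fb''$ be the preimage of $\fb'$. Then $(\fl'';\fa'',\fb'')$ is a cover that kills $\gamma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Proposition \ref{prop:cover}, we must show that 2) holds if and only if $\varkappa$ is killed by a cover.

We may assume that $\kk$ is algebraically closed. Indeed, covers are preserved by extension of scalars. Conversely, a cover $\fl'$ over the algebraic closure, together with a relative primitive $\tau$ of the pulled back cocycle, is defined over a finite extension $\kk'$ of $\kk$. The preimage of $\fl\subset\fl\otimes\kk'$ in this $\kk'$-form of $\fl'$ is a cover over $\kk$. Composing $\tau$ with a $\kk$-linear retraction $\kk'\to\kk$ gives a relative primitive on it.

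Suppose that $\pi^*\varkappa=0$ for some cover. Pullback is clearly injective on $\Car(\fl)\otimes H^1(\fl)$. It is injective on $\cQ$ by Lemma \ref{lem:levi}, and on $\wedge^3\Lambda^*$ by Lemma \ref{lem:gamma}. By naturality, all three obstructions vanish.

Suppose now that 2) holds. This condition is inherited by covers, so we are free to replace the matched pair by any cover. By Lemma \ref{lem:sat} we may assume that it is saturated. Represent $\varkappa$ by a triple $(c,u,v)$. Then $c|_\Gamma=\delta(u|_\Gamma)$ is exact. By Lemma \ref{lem:efface}, we may pass to a cover for which the image of $\varkappa$ in $H^4(\fl)$ is zero. We make this cover saturated again.

Since $H^4(L)$ embeds in $H^4(\fl)$, we now have $\varkappa=\partial(u,v)$ with $u\in H^3(A)$ and $v\in H^3(B)$. As $o_3(\varkappa)=0$, these two classes have the same restriction to $H^3(\Gamma)=\wedge^3\Lambda^*$. Because $\Lambda$ embeds in $\fl^{\ab}$, this restriction also comes from a class $w\in H^3(L)$, pulled back from the vector group $\fl^{\ab}$. Subtracting $(w|_A,w|_B)$ from $(u,v)$ does not change $\varkappa$. We may thus assume that $u|_\Gamma=v|_\Gamma=0$. Lemma \ref{lem:efface} provides one cover that kills $u$ and another that kills $v$. Their fiber product kills $\varkappa$.

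The last assertion of the theorem follows from Theorem \ref{thm:class}.
\end{proof}

\begin{cor}
If $\fl$ is nilpotent, or if $\fl$ is solvable and $r\leq2$, then every weak Lie 2-bialgebra with matched pair $(\fl;\fa,\fb)$ is equivalent to a finite dimensional Lie bialgebra crossed module.
\end{cor}

\begin{proof}
Solvable Lie algebras have no nonzero Cartan cocycles, and $\wedge^3\Lambda^*=0$ when $r\leq2$. If $\fl$ is nilpotent, it has a faithful representation by nilpotent matrices, so $A$, $B$ and $L$ can be chosen unipotent. Then $\Lambda=0$ by \eqref{eq:liegamma}.
\end{proof}

The obstructions are due entirely to finite dimensionality. Equations \eqref{eq:master} and \eqref{eq:twist} involve only compositions of the maps \eqref{eq:maps} and of the components $\wedge^2\fg\to\theta$ and $\fg\to\wedge^2\theta$ of $\tau$. They therefore make sense in any dimension, with algebraic tensor products.

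\begin{thm}\label{thm:countable}
Every finite dimensional weak Lie 2-bialgebra is equivalent to a strict Lie 2-bialgebra of at most countable dimension.
\end{thm}

\begin{proof}
We may start from a matched pair with a cocycle $\Omega$ and $t=0$. Let $\fl'$ be the free product of $\fb$ with the free Lie algebra on the vector space $\fa$. Let $\pi:\fl'\to\fl$ be the natural surjection, $K$ its kernel, and $\fa'=\pi^{-1}(\fa)$. Then $\fl'=\fa'\oplus\fb$.

The augmentation ideal of the enveloping algebra $\cU$ of $\fl'$ is the direct sum of $\cU\fb$ and the free module $\cU\otimes\fa$. So there is an exact sequence
\[ 0\to\cU\otimes\fa\to\cU/\cU\fb\to\kk\to0. \]
Applying $\Ext_\cU(\cdot,\kk)$, we see that the restriction $H^n(\fl')\to H^n(\fb)$ is bijective for $n\geq2$. By the Poincar\'e--Birkhoff--Witt theorem, the same sequence is a free resolution of $\kk$ as an $\fa'$-module. Hence $H^n(\fa')=0$ for $n\geq2$. Now \eqref{eq:kac} gives $H^4(\fl';\fa',\fb)=0$, so $\pi^*\Omega=d\tau$ for a relative cochain $\tau$.

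We apply the construction in the proof of Proposition \ref{prop:cover}. It gives $\fg=\fa'$ and $\fh=\fb\ltimes K^*$, which is the dual of $\theta=\fb^*\oplus K$. The map $\phi$ is zero on $\fb^*$ and the inclusion on $K$, and the action of $\fg$ preserves $\theta$. The cobracket takes values in $\fb^*\wedge\theta$, the coaction in $\fg\otimes\fb^*$, and the components of $\Omega$ and $\tau$ in $\wedge^\bullet\fb^*$. As $\fb$ is finite dimensional, all these maps land in algebraic tensor products.

The projection of $(\theta,\fg)$ onto $(\fb^*,\fa)$ is a quasi-isomorphism. Twisting by $-\tau$ removes $\Omega$ and replaces $\fl'\ltimes K^*$ by the extension of $\fl'$ with the cocycle $(x,y)\mapsto\tau(x,y,\cdot)|_K$. The pairing on $K\oplus K^*$ remains invariant because $\tau$ is alternating. This is the required strict model.
\end{proof}

We conclude with examples. In each of them $\phi=0$, $\fg=\fa$ and $\theta=\fb^*$. The first three show that each obstruction is needed, even when the underlying Lie 2-algebra and Lie 2-coalgebra can both be made strict.

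\begin{ex}
Let $\fl=\mathfrak{gl}_2$. Let $\fa$ consist of the traceless upper triangular matrices, and let $\fb$ be spanned by the identity and the elementary matrix $E_{21}$. Take for $\Omega$ a volume form on $\fl$. Only its component $\Omega_2$ is nonzero, so the underlying Lie 2-algebra and Lie 2-coalgebra are strict. However, $\Omega$ spans $H^4(\fl)=\Car(\fl)\otimes H^1(\fl)$, and so $o_1(\varkappa)\neq0$.
\end{ex}

\begin{ex}\label{ex:gl}
Let $\fl=\mathfrak{gl}_n\ltimes M_n$, where $\mathfrak{gl}_n$ acts by left multiplication on the abelian ideal $M_n$ of square matrices. Put $\fa=\{(x,0)\}$ and $\fb=\{(x,x)\}$. Suppose that $n\geq2$, and let $\omega(x,y,z)=\tr([x,y]z)$ on $\fa$. The cocycle $\Omega=d(\mathrm{pr}^*\omega)$ represents $\partial(\omega,0)$. The image of $\Car(\fl)$ is spanned by $(\omega,\omega)$. Hence $o_1(\varkappa)=0$ and $o_3(\varkappa)=0$, but $o_2(\varkappa)\neq0$.

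Here only $\Omega_3$ is nonzero. So this is a weak Lie 2-bialgebra in the original sense of \cite{CSX}, and its Lie 2-coalgebra is strict. Its Lie 2-algebra is isomorphic to a strict one: the center of $\fa$ acts invertibly on $\theta$, so $H^3(\fa,\theta)=0$.
\end{ex}

\begin{ex}
Let $\fl$ be the six dimensional solvable Lie algebra with basis $x_i,y_i$ $(i=1,2,3)$ whose only nonzero brackets are $[x_i,y_i]=y_i-x_i$ (no summation). Let $\fa$ be spanned by the $x_i$ and $\fb$ by the $y_i$. In terms of the dual basis, put
\[ \Omega=d(x^1\wedge x^2\wedge x^3)=x^1\wedge x^2\wedge x^3\wedge(y^1+y^2+y^3). \]
This matched pair is the sum of three copies of the case $n=1$ of Example \ref{ex:gl}. A hull of one copy is $T_0\times\mathbb{G}_a\to\mathrm{Aff}\times\mathbb{G}_a\leftarrow T_1\times\mathbb{G}_a$. Here $\mathrm{Aff}$ is the affine group of the line, and $T_0$, $T_1$ are the stabilizers of two distinct points. Thus $\Gamma=\mathbb{G}_a^3$, and $o_3(\varkappa)$ is a volume form on $\Lambda\cong\kk^3$. The other two obstructions vanish because $\fl$ is solvable.

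Again only $\Omega_3$ is nonzero, and $H^3(\fa,\theta)=0$. We have obtained a weak Lie 2-bialgebra in the sense of \cite{CSX}, with $\fg$ and $\theta^*$ abelian of dimension three, that is not equivalent to any finite dimensional Lie bialgebra crossed module.
\end{ex}

\begin{ex}
Let $\fl$ be a complex semisimple Lie algebra, $\fa$ a Borel subalgebra, and $\fb$ the nilradical of an opposite Borel subalgebra. We have $H^4(\fl)=0$, and $H^3(\fl)=\Car(\fl)$ restricts to zero on $\fa$ and $\fb$. Since $H^\bullet(\fa)=\wedge^\bullet(\fa^{\ab})^*$, the sequence \eqref{eq:kac} gives
\[ H^4(\fl;\fa,\fb)\cong\wedge^3(\fa^{\ab})^*\oplus H^3(\fb). \]
Take for $L$ the adjoint group, for $A$ the product of the Borel subgroup with $\fa^{\ab}$, and for $B$ the opposite unipotent subgroup. Then $\Gamma=\fa^{\ab}$, and $o_3$ is the first projection, up to sign. The classes of finite dimensional Lie bialgebra crossed modules are therefore exactly those in the summand $H^3(\fb)$.
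\end{ex}

\begin{thebibliography}{99}

\bibitem{BC} J.~C. Baez and A.~S. Crans, \emph{Higher-dimensional algebra VI: Lie 2-algebras}, Theory Appl. Categ. \textbf{12} (2004), 492--538.

\bibitem{BSZ} C.~Bai, Y.~Sheng and C.~Zhu, \emph{Lie 2-bialgebras}, Comm. Math. Phys. \textbf{320} (2013), 149--172; arXiv:1109.1344.

\bibitem{Bo} A.~Borel, \emph{Linear algebraic groups}, 2nd ed., Springer, 1991.

\bibitem{Br} P.~Bressler, \emph{The first Pontryagin class}, Compos. Math. \textbf{143} (2007), 1127--1163.

\bibitem{CSX} Z.~Chen, M.~Sti\'enon and P.~Xu, \emph{Weak Lie 2-bialgebras}, J. Geom. Phys. \textbf{68} (2013), 59--68; arXiv:1109.2290.

\bibitem{CSX2} Z.~Chen, M.~Sti\'enon and P.~Xu, \emph{Poisson 2-groups}, J. Differential Geom. \textbf{94} (2013), 209--240; arXiv:1202.0079.

\bibitem{FI} R.~Fossum and B.~Iversen, \emph{On Picard groups of algebraic fibre spaces}, J. Pure Appl. Algebra \textbf{3} (1973), 269--280.

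\bibitem{H54} G.~Hochschild, \emph{Lie algebra kernels and cohomology}, Amer. J. Math. \textbf{76} (1954), 698--716; \emph{Cohomology classes of finite type and finite dimensional kernels for Lie algebras}, ibid., 763--778.

\bibitem{H61} G.~Hochschild, \emph{Cohomology of algebraic linear groups}, Illinois J. Math. \textbf{5} (1961), 492--519.

\bibitem{HS} G.~Hochschild and J.-P. Serre, \emph{Cohomology of Lie algebras}, Ann. of Math. \textbf{57} (1953), 591--603.

\bibitem{J} J.~C. Jantzen, \emph{Representations of algebraic groups}, 2nd ed., Amer. Math. Soc., 2003.

\bibitem{KN} S.~Kumar and K.-H. Neeb, \emph{Extensions of algebraic groups}, in: Studies in Lie theory, Progr. Math. \textbf{243}, Birkh\"auser, 2006, 365--376.

\bibitem{LQY} H.~Lang, Y.~Qiao and Y.~Yin, \emph{On Lie bialgebroid crossed modules}, arXiv:1910.12225.

\bibitem{Mas} A.~Masuoka, \emph{Extensions of Hopf algebras and Lie bialgebras}, Trans. Amer. Math. Soc. \textbf{352} (2000), 3837--3879.

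\bibitem{SZ} E.~Soncini and R.~Zucchini, \emph{4-d semistrict higher Chern--Simons theory I}, arXiv:1406.2197.

\end{thebibliography}

\end{document}
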